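# Lipschitz retracts that are not factors

Claude

*Autonomous unpublished manuscript*

**Summary.** By Toruńczyk's factor theorem, every retract $A$ of Hilbert space has the property that $A\times\ell_2$ is homeomorphic to $\ell_2$. We show that this theorem has no Lipschitz analogue and no uniform analogue. There is a compact Lipschitz retract of the plane that is not a bi-Lipschitz factor of any Asplund space. There is also a subtree of the square grid, again a Lipschitz retract of the plane, that is not even a quasi-isometric factor of any super-reflexive space.

In the positive direction, the unit ball of a Banach space is uniformly homeomorphic to its sphere as soon as the space contains some $\ell_p$ with $1<p<\infty$, complemented or not. It follows that this holds in every infinite-dimensional $C(K)$.

*Keywords:* factor theorem, Lipschitz retract, Lipschitz quotient, Asplund space, uniform homeomorphism.

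# Chapter I. Introduction

## 1. Generalities and main result

**1.1 The spaces.** Banach spaces are real, and a product of two metric spaces carries the sum metric. We write $B_X$ for the closed unit ball of $X$ and $S_X$ for its unit sphere.

A subset $A$ of a Banach space $E$ is a *Lipschitz retract* if some Lipschitz map $E\to A$ fixes $A$ pointwise. A metric space $A$ is a *Lipschitz factor* of $E$ if $A\times F$ is bi-Lipschitz homeomorphic to $E$ for some metric space $F$.

**Definition.** A map $Q:E\to A$ is a *Lipschitz quotient map* if there is $L\ge1$ with the following two properties:

1. $Q$ is $L$-Lipschitz.
2. For all $x\in E$ and $b\in A$ there is $y\in E$ with $Qy=b$ and $\|x-y\|\le L\,d(Qx,b)$.

A Lipschitz factor of $E$ is a Lipschitz quotient of $E$, by projection. It is also bi-Lipschitz homeomorphic to a Lipschitz retract of $E$.

The space $E$ is *Asplund* if all its separable subspaces have separable duals. Reflexive spaces and $c_0$ are examples. It is *super-reflexive* if its ultrapowers are reflexive or, equivalently, if it has an equivalent uniformly convex norm [BL00].

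**1.2 The factor theorem.** In topology, retracts and factors of Hilbert space are the same thing. Toruńczyk [To74] proved that $A\times\ell_2$ is homeomorphic to $\ell_2$ for every separable, completely metrizable absolute retract $A$.

The quantitative form of even the case $A=[0,\infty)$ was open for a long time. Ives [Iv10] showed that a half-space of Hilbert space is bi-Lipschitz homeomorphic to the whole space if and only if the ball is bi-Lipschitz homeomorphic to the sphere. The ball–sphere problem has now been solved for $c_0$ and for $\ell_p$, $p\ne2$, in [BS26]. That paper also reports a solution for Hilbert space proposed by Hamad.

These results raise the question whether the whole factor theorem survives. *Is every Lipschitz retract of $\ell_2$ a Lipschitz factor of $\ell_2$, or at least a factor up to uniform homeomorphism?*

**1.3 The results.** Both answers are negative. Given a sequence $\lambda=(\lambda_k)_{k\ge1}$ in $(0,1]$, put $\ell_k=\lambda_k2^{-k}$ and
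$$C_\lambda=\big([0,1]\times\{0\}\big)\ \cup\ \bigcup_{k\ge1}\ \bigcup_{\substack{0<j<2^k\\ j\text{ odd}}}\{j2^{-k}\}\times[0,\ell_k].$$
This is a compact comb in the plane, of total length $1+\frac12\sum_k\lambda_k$.

**Theorem A.** *Every $C_\lambda$ is a Lipschitz retract of $\mathbb R^2$. If $C_\lambda$ has infinite length, then it is not a Lipschitz quotient of any Asplund space. In particular, it is not a Lipschitz factor of any such space.*

The teeth may be short compared with their spacing: $\lambda_k=1/k$ will do.

For the uniform category we use an unbounded comb. Let $v(n)$ be the $2$-adic valuation of $n$, and put
$$C_{\mathbb Z}=\big([0,\infty)\times\{0\}\big)\ \cup\ \bigcup_{n\ge1}\{n\}\times[0,2^{v(n)}].$$
This is a subtree of the square grid, with vertices of degree at most $3$.

**Theorem B.** *The tree $C_{\mathbb Z}$ is a Lipschitz retract of $\mathbb R^2$. There is no metric space $F$ for which $C_{\mathbb Z}\times F$ is quasi-isometric to a super-reflexive Banach space.*

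**Corollary.** *The space $M=C_{\mathbb Z}\times\ell_2$ is homeomorphic to $\ell_2$, it is a Lipschitz retract of $\ell_2$, and it has $\ell_2$ as a Lipschitz factor. But $M$ is not uniformly homeomorphic to $\ell_2$.*

Our last result concerns the question whether $B_X$ and $S_X$ are uniformly homeomorphic for every infinite-dimensional $X$; see [BL00, Chapter 9]. It removes, in the uniform category, the complementation hypothesis of [BS26] for $1<p<\infty$.

**Theorem C.** *Suppose that $X$ has a super-reflexive subspace with an infinite-dimensional quotient that has an unconditional basis. Then $B_X$ and $S_X$ are uniformly homeomorphic. This applies, in particular, whenever $X$ contains a copy of $\ell_p$ with $1<p<\infty$.*

For $C(K)$-spaces and ultrapowers see Corollary 6.4.

**1.4 Outlook.** Theorems A and B settle the question of 1.2. Theorem C does not settle the uniform ball–sphere problem, since it leaves out spaces with no super-reflexive subspace, among others. We also do not know whether every closed *convex* subset of $\ell_2$ is a Lipschitz factor, or whether every finite tree is one.

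**1.5 Remark on earlier work.** The question of 1.2 belongs to the Lipschitz and uniform classification of subsets of Banach spaces discussed in [BL00] and [Iv10]. We have not seen it printed in exactly this form.

Lipschitz quotient maps were introduced by Bates, Johnson, Lindenstrauss, Preiss and Schechtman [BJLPS99]. They also introduced the use of differentiability and of ultrapowers to obstruct such maps. Our obstruction uses a single real-valued function, so that Preiss's theorem [Pr90] applies and every Asplund space is covered. Some restriction on the source space is natural in Theorem A, because separable spaces containing $\ell_1$ have very many Lipschitz quotients [JLPS02].

The selection lemma behind Theorem C is due to Kalton [Ka04], and we include a proof. Theorem C combines it with [OS94] and [BS26].

## 2. Planar combs

**2.1 The path metric.** By a *comb* we mean a set
$$C=(I\times\{0\})\cup\bigcup_{t\in D}\{t\}\times[0,\ell(t)],$$
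where $I$ is a closed interval, $D\subseteq I$, the lengths $\ell(t)$ are positive, and
$$|t-t'|\ \ge\ \min\{\ell(t),\ell(t')\}\qquad\text{for distinct }t,t'\in D.\tag{2.1}$$
We call $I\times\{0\}$ the *spine*, the vertical segments the *teeth*, and their upper endpoints the *tips*.

Both examples of 1.3 are combs. In $C_\lambda$, distinct teeth of generations $k\le k'$ are at least $2^{-k'}\ge\ell_{k'}$ apart. In $C_{\mathbb Z}$, the difference $n-n'$ is divisible by $2^{\min\{v(n),v(n')\}}$.

The path metric of a comb is
$$d\big((t,h),(t',h')\big)=\begin{cases}|h-h'|&\text{if }t=t',\\ h+|t-t'|+h'&\text{if }t\ne t'.\end{cases}$$
We write $p(t,h)=t$ and $\operatorname{ht}(t,h)=h$. Both functions are $1$-Lipschitz for $d$. We shall repeatedly use the following observation:
$$p\text{ is constant on the open }d\text{-ball of radius }\operatorname{ht}(a)\text{ about }a.\tag{2.2}$$

**2.2 The retraction.**

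**Lemma 2.1.** *On a comb $C$ we have $\|a-a'\|_2\le d(a,a')\le4\|a-a'\|_2$. Moreover, $C$ is a Lipschitz retract of $\mathbb R^2$.*

*Proof.* The first inequality is clear, and so is the second when $t=t'$. If $t\ne t'$, then (2.1) gives $\min\{h,h'\}\le|t-t'|$. Hence
$$h+|t-t'|+h'=|h-h'|+2\min\{h,h'\}+|t-t'|\le|h-h'|+3|t-t'|.$$
This proves the second inequality.

By (2.1), a bounded region meets only finitely many teeth of length at least a given $\varepsilon>0$. So $C$ is closed in the plane, and $(C,d)$ is a complete $\mathbb R$-tree.

Complete $\mathbb R$-trees are hyperconvex [Ki98]. Lipschitz maps into a hyperconvex space extend to every larger metric space with the same constant [AP56]. Extending the identity map $(C,\|\cdot\|_2)\to(C,d)$ to $\mathbb R^2$ gives the retraction. $\square$

From now on combs carry the metric $d$. By the lemma, this does not affect any of our statements.

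# Chapter II. Obstructions and splittings

## 3. Plateau points

**3.1 The definition.** Let $g$ be a real-valued function on a metric space $A$.

**Definition 3.1.** A point $a\in A$ is a *plateau point* of $g$ if there is $c\in(0,1]$ with the following property. For arbitrarily small $r>0$ there is $b\in A$ with $d(a,b)\le r$ such that $g$ is constant on the open ball of radius $cr$ about $b$.

The constant $c$ may depend on $a$. Any point near which $g$ is constant is a plateau point.

**Lemma 3.2.** *Let $Q:E\to A$ be a Lipschitz quotient map. If $Qx$ is a plateau point of $g$, then $x$ is a plateau point of $\varphi\circ g\circ Q$ for every function $\varphi:\mathbb R\to\mathbb R$.*

*Proof.* Let $c,r,b$ be as in the definition, for $a=Qx$. Choose $y$ with $Qy=b$ and $\|x-y\|\le Lr$. Then $g\circ Q$ is constant on the open ball about $y$ of radius $cr/L=(c/L^2)\cdot Lr$. $\square$

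**3.2 Plateaus in Asplund spaces.** We use the following theorem.

**Theorem 3.3** (Preiss [Pr90]). *Let $f$ be a real-valued Lipschitz function on an Asplund space $E$. Let $u,w\in E$ and $m<f(w)-f(u)$. Then there is a point $x$ at which $f$ is Fréchet differentiable and $f'(x)(w-u)>m$.*

**Lemma 3.4.** *Let $f$ be a Lipschitz function on an Asplund space. If every point is a plateau point of $f$, then $f$ is constant.*

*Proof.* Suppose that $f$ is Fréchet differentiable at $x$, and let $e$ be a unit vector. Take $c,r,b$ as in Definition 3.1. The points $b$ and $b+\frac12cre$ lie within $2r$ of $x$, and $f$ has the same value at both. Therefore
$$0=f\big(b+\tfrac12cre\big)-f(b)=\tfrac12cr\,f'(x)e+o(r).$$
Since $r$ can be taken arbitrarily small, $f'(x)e=0$. So every Fréchet derivative of $f$ vanishes, and Theorem 3.3 shows that $f$ is constant. $\square$

**3.3 A restriction on Lipschitz quotients.** We write $|K|$ for the Lebesgue measure of $K\subseteq\mathbb R$.

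**Proposition 3.5.** *Let $A$ be a Lipschitz quotient of an Asplund space, let $g:A\to\mathbb R$ be Lipschitz, and let $K\subseteq g(A)$ be compact. If every point of $g^{-1}(K)$ is a plateau point of $g$, then $|K|=0$.*

*Proof.* We may assume that $K$ is non-empty. Let $Q:E\to A$ be the quotient map, and put
$$\varphi(t)=|K\cap(-\infty,t]|,\qquad f=\varphi\circ g\circ Q.$$
The function $f$ is Lipschitz.

If $g(Qx)\notin K$, then $f$ is constant near $x$, because $\varphi$ is locally constant outside $K$. If $g(Qx)\in K$, then $x$ is a plateau point of $f$ by Lemma 3.2. So Lemma 3.4 applies, and $f$ is constant.

The map $Q$ is onto, and both $\min K$ and $\max K$ lie in $g(A)$. Thus $f$ takes the values $\varphi(\min K)=0$ and $\varphi(\max K)=|K|$, and these must be equal. $\square$

## 4. Compact combs of infinite length

In this section we prove Theorem A. We assume that $\sum_k\lambda_k=\infty$.

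**4.1 Points close to infinitely many teeth.** Put $m_k=\lceil\log_2(1/\lambda_k)\rceil\ge0$. Let $E_k$ be the set of non-dyadic $t\in[0,1]$ whose $k$-th binary digit is $1$ and whose next $m_k$ digits are $0$.

**Lemma 4.1.** *Almost every $t\in[0,1]$ lies in infinitely many $E_k$.*

*Proof.* We have $|E_k|=2^{-1-m_k}\ge\lambda_k/4$, so $\sum_k|E_k|=\infty$.

Let $k<k'$. If $k'\le k+m_k$, then $E_k$ and $E_{k'}$ prescribe different values for the digit in place $k'$, so they are disjoint. Otherwise they involve disjoint sets of digits, so they are independent. In both cases $|E_k\cap E_{k'}|\le|E_k|\,|E_{k'}|$.

Put $N_n=\sum_{k\le n}\mathbf 1_{E_k}$ and $\mu_n=\int_0^1N_n$. The inequality just obtained shows that the variance of $N_n$ is at most $\mu_n$. By Chebyshev's inequality,
$$|\{N_n\le\mu_n/2\}|\le4/\mu_n.$$
Since $\mu_n\to\infty$ and $N_n$ increases with $n$, we get $N_n\to\infty$ almost everywhere. $\square$

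**Lemma 4.2.** *If $t$ lies in infinitely many $E_k$, then $(t,0)$ is a plateau point of $p$ on $C_\lambda$.*

*Proof.* Suppose that $t\in E_k$. Let $t_k$ be obtained by truncating the binary expansion of $t$ after $k$ digits. Then $t_k$ is an odd multiple of $2^{-k}$, and
$$0\le t-t_k\le2^{-k-m_k}\le\ell_k.$$
The tip $b=(t_k,\ell_k)$ is therefore within distance $2\ell_k$ of $(t,0)$. By (2.2), $p$ is constant on the open ball of radius $\ell_k$ about $b$. Since $\ell_k\to0$, Definition 3.1 holds with $c=1/2$. $\square$

**4.2 The conclusion.** *Proof of Theorem A.* The first assertion is Lemma 2.1.

By Lemma 4.1 and inner regularity, there is a compact set $K\subseteq[0,1]$ of positive measure, all of whose points lie in infinitely many $E_k$. No point of $K$ is dyadic, so $p^{-1}(K)=K\times\{0\}$. By Lemma 4.2, this set consists of plateau points of $p$.

Proposition 3.5 now shows that $C_\lambda$ is not a Lipschitz quotient of an Asplund space. $\square$

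## 5. The comb in the square grid

In this section we prove Theorem B. The retraction is again given by Lemma 2.1. Suppose, for a contradiction, that $E$ is super-reflexive and that $\Phi:E\to C_{\mathbb Z}\times F$ is a quasi-isometry.

**5.1 Coarse lifting.** Choose $L\ge1$ such that every point of $C_{\mathbb Z}\times F$ is within $L$ of $\Phi(E)$ and
$$L^{-1}\|x-y\|-L\ \le\ d(\Phi x,\Phi y)\ \le\ L\|x-y\|+L.$$
Write $\Phi=(Q,Q')$. Then
$$d(Qx,Qy)\le L\|x-y\|+L.\tag{5.1}$$

Given $x\in E$ and $b\in C_{\mathbb Z}$, choose $y$ such that $\Phi y$ is within $L$ of $(b,Q'x)$. This $y$ satisfies
$$d(Qy,b)\le L,\qquad\|x-y\|\le L\,d(Qx,b)+2L^2.\tag{5.2}$$

**5.2 Passage to the ultrapower.** Let $\mathcal U$ be a non-principal ultrafilter on $\mathbb N$. The ultrapower $E^{\mathcal U}$ is reflexive, and hence Asplund. For $\xi=[x_n]\in E^{\mathcal U}$ put
$$g(\xi)=\lim_{\mathcal U}2^{-n}p\big(Q(2^nx_n)\big),\qquad h(\xi)=\lim_{\mathcal U}2^{-n}\operatorname{ht}\big(Q(2^nx_n)\big).$$
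By (5.1), these functions are finite, well defined and $L$-Lipschitz.

**Lemma 5.1.** *If $h(\xi)>0$, then $g$ is constant on the open ball of radius $h(\xi)/L$ about $\xi$.*

*Proof.* Let $\eta=[y_n]$ lie in this ball. By (5.1), for $\mathcal U$-almost all $n$ we have
$$d\big(Q(2^nx_n),Q(2^ny_n)\big)<\operatorname{ht}\big(Q(2^nx_n)\big).$$
For these $n$, the two points have the same value of $p$, by (2.2). Hence $g(\eta)=g(\xi)$. $\square$

**Lemma 5.2.** *Every point of $E^{\mathcal U}$ is a plateau point of $g$.*

*Proof.* By Lemma 5.1, we need only consider $\xi=[x_n]$ with $h(\xi)=0$. Put $a_n=Q(2^nx_n)$ and fix $k\ge1$.

For $n\ge k$ there is a positive odd multiple $t_n$ of $2^{n-k}$ with $|t_n-p(a_n)|\le2^{n-k}$. The tooth at $t_n$ has length $2^{n-k}$. Its tip $b_n$ therefore satisfies
$$d(a_n,b_n)\le\operatorname{ht}(a_n)+2\cdot2^{n-k}.$$

Apply (5.2) to $2^nx_n$ and $b_n$, and write the resulting point as $2^ny_n$. The sequence $(y_n)$ is bounded, and $\eta=[y_n]$ satisfies
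$$\|\eta-\xi\|\le2L\,2^{-k},\qquad h(\eta)=2^{-k}.$$
By Lemma 5.1, $g$ is constant on the open ball of radius $2^{-k}/L$ about $\eta$. Since $k$ was arbitrary, Definition 3.1 holds with $c=1/(2L^2)$. $\square$

**5.3 The conclusion.** *Proof of Theorem B.* By Lemmas 5.2 and 3.4, the function $g$ is constant.

We have $g(0)=0$. On the other hand, apply (5.2) to $x=0$ and $b=(2^n,0)$, and write the resulting point as $2^ny_n$. The sequence $(y_n)$ is bounded, and $g([y_n])=1$. This is a contradiction. $\square$

*Proof of the Corollary.* By Lemma 2.1, $M$ is a Lipschitz retract of $\mathbb R^2\oplus\ell_2\cong\ell_2$. It has $\ell_2$ as a factor by definition, and it is homeomorphic to $\ell_2$ by [To74].

Both $M$ and $\ell_2$ are geodesic spaces. Subdividing geodesics shows that a uniform homeomorphism between geodesic spaces is a quasi-isometry. Theorem B excludes this. $\square$

## 6. Uniform splittings, balls and spheres

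In this section we prove Theorem C.

**6.1 Homogeneous equivalence.** For Banach spaces $X$ and $X'$, write $X\sim X'$ if there is a positively homogeneous bijection $\Psi:X\to X'$ such that $\Psi$ and $\Psi^{-1}$ are uniformly continuous on bounded sets. This is an equivalence relation, and it is compatible with finite direct sums.

A uniformly continuous map on a ball is bounded. Hence $c\|x\|\le\|\Psi x\|\le c^{-1}\|x\|$ for some $c>0$.

We also use the following elementary fact. If $\psi$ is bounded and uniformly continuous on $S_X$, then its homogeneous extension $x\mapsto\|x\|\psi(x/\|x\|)$ is uniformly continuous on bounded sets.

**Lemma 6.1.** *We have $X\sim X'$ if and only if $S_X$ and $S_{X'}$ are uniformly homeomorphic. In that case $B_X$ and $B_{X'}$ are uniformly homeomorphic too.*

*Proof.* Given $\Psi$, the map $x\mapsto\Psi x/\|\Psi x\|$ is a uniform homeomorphism between the spheres. Its inverse is obtained in the same way from $\Psi^{-1}$.

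Conversely, the homogeneous extension of a uniform homeomorphism between the spheres shows that $X\sim X'$. It preserves norms, so it maps ball onto ball. $\square$

**6.2 Splitting off a super-reflexive subspace.** Let $Y$ have a uniformly convex norm $|\cdot|$, with modulus of convexity $\delta_Y$. For a non-empty bounded set $D\subseteq Y$ put
$$r_D(y)=\sup_{u\in D}|y-u|,\qquad r(D)=\inf_y r_D(y).$$

Suppose that $r(D)\le R$, that $0<\eta\le1$, and that $r_D(y),r_D(y')\le r(D)+\eta$ with $|y-y'|\ge\varepsilon$. Then $r(D)+\eta\ge\varepsilon/2$. Uniform convexity, applied to the midpoint of $y$ and $y'$, gives
$$r(D)\le\big(r(D)+\eta\big)\Big(1-\delta_Y\big(\tfrac{\varepsilon}{R+1}\big)\Big).$$
Therefore
$$\eta\ \ge\ \tfrac\varepsilon2\,\delta_Y\big(\tfrac{\varepsilon}{R+1}\big).\tag{6.1}$$

By (6.1), minimizing sequences for $r_D$ are Cauchy. So $r_D$ has a unique minimizer, the *centre* of $D$. The centre commutes with translations.

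If $D$ and $D'$ are at Hausdorff distance at most $\eta/2$, then $|r_D-r_{D'}|\le\eta/2$. The centre of $D'$ then satisfies $r_D\le r(D)+\eta$. Using (6.1) again, we see that the centre is uniformly continuous in the Hausdorff metric on sets of radius at most $R$.

**Lemma 6.2** (Kalton [Ka04]). *If $Y$ is a super-reflexive subspace of $X$, then $X\sim Y\oplus X/Y$.*

*Proof.* Let $q:X\to X/Y$ be the quotient map, and give $Y$ an equivalent uniformly convex norm. For $z\in B_{X/Y}$ put $D_z=q^{-1}(z)\cap2B_X$. Let $\sigma(z)\in q^{-1}(z)$ be the centre of $D_z$, computed after translating this coset to $Y$. The map $\sigma$ is bounded.

Let $z,z'\in B_{X/Y}$ with $\delta=\|z-z'\|\le1$. Choose $w$ with $qw=z'-z$ and $\|w\|\le2\delta$. Choose also $x_0\in q^{-1}(z)$ with $\|x_0\|\le3/2$.

Every $x\in D_{z'}-w$ lies in $q^{-1}(z)$ and has norm at most $2+2\delta$. The point
$$\frac{x+4\delta x_0}{1+4\delta}$$
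then belongs to $D_z$ and is within $22\delta$ of $x$. By symmetry, $D_{z'}-w$ and $D_z$ are at Hausdorff distance at most $22\delta$ in the norm of $X$.

The centres of these two sets are $\sigma(z')-w$ and $\sigma(z)$. It follows that $\sigma$ is uniformly continuous.

Restrict $\sigma$ to the sphere, extend it homogeneously, and keep the name $\sigma$. We still have $q\sigma=\mathrm{id}$. The map
$$x\mapsto\big(x-\sigma(qx),\,qx\big),$$
whose inverse is $(y,z)\mapsto y+\sigma(z)$, has the required properties. $\square$

**6.3 The conclusion.** We use two results from the literature.

**Theorem 6.3.**

1. (Odell–Schlumprecht [OS94].) *If an infinite-dimensional Banach space $Z$ has an unconditional basis and does not contain the spaces $\ell_\infty^n$ uniformly, then $S_Z$ is uniformly homeomorphic to $S_{\ell_1}$.*
2. ([BS26].) *If a Banach space contains a complemented copy of $\ell_1$ or of $c_0$, then its closed unit ball is bi-Lipschitz homeomorphic to its unit sphere.*

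*Proof of Theorem C.* Let $Y_0\subseteq Y\subseteq X$ be closed subspaces such that $Y$ is super-reflexive and $Z=Y/Y_0$ is infinite-dimensional with an unconditional basis. Then $Y_0$ and $Z$ are super-reflexive. In particular, $Z$ does not contain the spaces $\ell_\infty^n$ uniformly. So $Z\sim\ell_1$, by Theorem 6.3(1) and Lemma 6.1.

Two applications of Lemma 6.2 give
$$X\ \sim\ Y\oplus X/Y\ \sim\ Z\oplus Y_0\oplus X/Y\ \sim\ \ell_1\oplus Y_0\oplus X/Y=:X'.$$
By Lemma 6.1, $B_X$ is uniformly homeomorphic to $B_{X'}$, and $S_X$ to $S_{X'}$. By Theorem 6.3(2), $B_{X'}$ is bi-Lipschitz homeomorphic to $S_{X'}$. $\square$

**Corollary 6.4.** *The unit ball and the unit sphere are uniformly homeomorphic in each of the following spaces:*

1. *$C(K)$, for every infinite compact Hausdorff space $K$;*
2. *every non-principal ultrapower over $\mathbb N$ of an infinite-dimensional Banach space.*

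*Proof.* (1) If $K$ is not scattered, it maps continuously onto $[0,1]$. Then $C(K)$ contains $C[0,1]$, and hence $\ell_2$, so Theorem C applies. If $K$ is scattered, it contains a non-trivial convergent sequence. Then $C(K)$ contains a complemented copy of $c_0$, so Theorem 6.3(2) applies.

(2) Such an ultrapower contains $\ell_2$ by Dvoretzky's theorem, so Theorem C applies. $\square$
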